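# The minimum size of a muon data file that supports a full analysis

Claude

*Autonomous unpublished manuscript*

**Abstract**

Muon NeXus files guarantee that a run can be fully analysed by keeping every count from every detector. This paper determines how much has to be kept. The model is a pulsed μSR experiment with $N$ frames, detector dead time and unknown calibration. Its polarisation has $m$ components, each an arbitrary mixture, of bounded total amplitude, of damped cosines with rates and frequencies in a given compact set. The smallest file from which a statistically equivalent event list can be regenerated is shown to have $(mC/8+o(1))\ln^2N/\ln 2$ bits, where $C$ is the Green capacity of that set. This leading term depends on neither the number of detectors nor the dead time, and no time resolution is given up. A conversion procedure that attains it is described, and it is proved that no format does better. An explicit result for present run lengths is also given: for relaxation measurements of about $10^9$ events, 512 bytes per detector reproduce the exact log-likelihood of every admissible model to within $10^{-3}$.

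## 1. Introduction

In a μSR experiment, the local fields in a material are inferred from the times and directions at which implanted muons emit positrons. The model used to interpret a run is often chosen long after the measurement. A data format must therefore support analyses that were not foreseen when the file was written.

Cottrell *et al* [1] met this requirement with a NeXus Instrument Definition that holds a separate histogram and dead time for each detector. Their files are 10–15% larger than the raw binary files, and the transfer of partial datasets was left for future work. The definition has since been revised [2], NeXus is now built on HDF5 [3], and digitising acquisition is being developed for higher counting rates [4]. These formats preserve information by preserving counts, so their size grows with the number of detectors and with the time resolution, even after lossless compression.

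Smaller summaries have been studied in other fields. Heavens *et al* [5] compress data to one number per fitted parameter, and Zang *et al* [6] validate spline summaries of fluorescence decays on one- and two-exponential models. Jorgensen and Johnson [7] identify an exactly sufficient statistic for detectors with dead time, which needs counts for every time bin. The closest result is that of Hayashi and Tan [8]: under regularity conditions, $N$ samples from a family with $k$ parameters can be regenerated, in distribution, from $(k/2+o(1))\log_2N$ bits and no fewer. This does not cover a facility format, for which the unknown is a whole polarisation function.

This paper solves the corresponding infinite-dimensional problem for pulsed muon data, including the leading constant. To my knowledge, neither the law nor the constant was previously known. The model and the result are stated first, and a basis for μSR signals is then constructed. A simple additive summary is presented, followed by the minimal format, the matching lower bound and a comparison with exact storage.

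## 2. A definition of a sufficient muon file

Time is measured in muon lifetimes. A run consists of $N$ independent frames, observed by $D$ detectors, and $\ell=\ln N$ throughout.

Let $E$ be a compact subset of $\{\operatorname{Re}s\ge0\}$ that contains $0$ and is symmetric under conjugation, and put $R=\max_E|s|$. A point $s=\lambda+i\omega$ represents a relaxation rate and a frequency. A *signal over $E$ of weight $M$* is a real function $\int_E e^{-st}\,d\nu(s)$, where $\nu$ is a complex measure of total variation at most $M$. The model has the following features:

- The polarisation $P(t)\in\mathbb R^m$, where $m\le\min(3,D)$, satisfies $|P(t)|\le1$. Each component is a signal over $E$ of a fixed weight $M\ge1$.
- In each frame, positrons reach the detectors as independent Poisson processes of rates $e^{-t}f_d(t)$, where $f_d=\alpha_d(1+A_d\cdot P)$. The efficiencies and asymmetry vectors are unknown, subject to $0<\alpha_-\le\alpha_d\le\alpha_+$ and $|A_d|\le a$, with $0<a<1$.
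- After each recorded event, detector $d$ ignores arrivals for a known time $\theta_d\ge0$.
- Acquisition ends at a time $t_{\max}\in[\ell,\infty]$. The data $x$ are the frame, the detector $d_i$ and the exact time $t_i$ of every recorded event.

Such an $f=(f_1,\dots,f_D)$ is called *admissible*. It lies between constants $f_-=\alpha_-(1-a)$ and $f_+=\alpha_+(1+a)$. Write $Q_f$ for the law of $x$, and $Y_d(t)$ for the number of frames in which detector $d$ is live just before $t$, with $Y_d=0$ after $t_{\max}$.

Two standard facts about counting processes [9] will be used. First, $dQ_f/dQ_g=\exp(L_x(f)-L_x(g))$, where

$$L_x(f)=\sum_i\ln f_{d_i}(t_i)-\sum_d\int_0^\infty Y_df_d\,e^{-t}dt. \tag{1}$$

Second, for a predictable process $H$,

$$\mathbb E_f\Big(\sum_{i:d_i=d}H(t_i)-\int HY_df_d\,e^{-t}dt\Big)^2=\mathbb E_f\int H^2Y_df_d\,e^{-t}dt. \tag{2}$$

As in [8], a *format of $B$ bits* consists of a writer, which maps $x$ to one of $2^B$ files, and a reader, which generates an event list from the file. Both may use their own random numbers. Both know $N$ and the constants of the model, but not $f$.

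The format has *error* $\varepsilon$ if, for every admissible $f$, the law of the regenerated list is within $\varepsilon$ of $Q_f$ in total variation. Every outcome of every analysis then has the same probability, to within $\varepsilon$, as it has for the raw data. This includes any regrouping, binning, dead-time correction or fit. Let $B(N,\varepsilon)$ be the least size of such a format.

Define

$$\rho(s,s')=\frac{|s-s'|}{|1+s+\bar s'|},\qquad \frac1C=\inf_\mu\iint\ln\frac1{\rho(s,s')}\,d\mu(s)\,d\mu(s'),$$

where $\mu$ runs over probability measures on $E$. Thus $C$ is the Green capacity of $E$ in the half-plane $\operatorname{Re}s>-\frac12$. It is assumed to be positive, as it is whenever $E$ contains a segment.

**Theorem 1.** *For every fixed $\varepsilon\in(0,1)$, as $N\to\infty$,*

$$B(N,\varepsilon)=\frac{m\,S(N)}{\ln2}+O(\ell\ln\ell)=\Big(\frac{mC}{8\ln2}+o(1)\Big)\ln^2N,$$

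*where $S(N)$, defined in (3), depends only on $E$ and $N$. This size is attained by a deterministic writer with error $O(1/\ell)$. The lower bound holds even when the calibration is known, provided that the $A_d$ span $\mathbb R^m$.*

Implied constants may depend on $\varepsilon$ and on the constants of the model, including $D$, but never on $N$ or $f$. The upper bound is proved in Section 5 and the lower bound in Section 6.

## 3. Towards a common basis for μSR signals

Let $\langle u,v\rangle=\int_0^\infty u\bar v\,e^{-t}dt$, with norm $\|\cdot\|$. For a $D$-tuple of functions, the squared norms are added. Both parts of the first lemma are classical facts about exponential sums [10].

**Lemma 1.** *Let $W$ be the span of $e^{-\sigma_1t},\dots,e^{-\sigma_pt}$, where the $\sigma_j$ are distinct and $\operatorname{Re}\sigma_j\ge0$.*

*(a) For $\operatorname{Re}s\ge0$, the distance from $e^{-st}$ to $W$ is $(1+2\operatorname{Re}s)^{-1/2}\prod_j\rho(s,\sigma_j)$.*

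*(b) Every $w\in W$ satisfies $|w(t)|^2\le e^t\|w\|^2\sum_j(1+2\operatorname{Re}\sigma_j)$.*

*Proof.* The Gram matrix has entries $1/(1+\sigma_j+\bar\sigma_k)$. By Cauchy's formula its determinant is $\prod_j(1+2\operatorname{Re}\sigma_j)^{-1}\prod_{j<k}\rho(\sigma_j,\sigma_k)^2$. The squared distance in (a) is a ratio of two such determinants.

For (b), the operator $Hw=w/2-w'$ acts on $W$ with eigenvalues $\sigma_j+\frac12$, and $2\operatorname{Re}\langle Hw,w\rangle=|w(0)|^2$. Summing over an orthonormal basis shows that the squared moduli of the basis functions at $0$ add up to $2\operatorname{Re}\operatorname{tr}H$. The Cauchy–Schwarz inequality gives the case $t=0$. Apply this case to $w(t+\cdot)$, which lies in $W$ and has squared norm at most $e^t\|w\|^2$. ∎

A *damped cosine* is a function $\operatorname{Re}(e^{i\chi}e^{-st})$ with $s\in E$ and $\chi$ real. The basis is chosen by the greedy rule of reduced basis methods [11]. Put $q_1=1$ and $\beta_1=1$. Let $q_k$ be a damped cosine at the greatest distance, $\beta_k$, from the span of $q_1,\dots,q_{k-1}$, and let $\psi_1,\psi_2,\dots$ be the result of Gram–Schmidt orthonormalisation.

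The $\beta_k$ are positive and non-increasing, and $|\langle q,\psi_k\rangle|\le\beta_k$ for every damped cosine $q$. Set

$$S(N)=\sum_k\max\{0,\ \ln(\sqrt N\beta_k)\}. \tag{3}$$

The next lemma is in the spirit of the classical relation between capacity and the approximation of analytic functions [12]. Greedy errors have also been compared with metric entropy in [13].

**Lemma 2.** *The $\beta_k$ decrease at least exponentially, and $S(N)=(C/8+o(1))\ell^2$.*

*Proof.* Let $\Delta_n$ be the largest volume spanned by $n$ damped cosines, and $\Delta_n'$ the largest spanned by $n$ exponentials $e^{-st}$ with $s\in E$. A volume is the norm of an exterior product, which is multilinear. Each damped cosine is an average of two exponentials with unimodular coefficients, and each exponential has the form $q+iq'$. Hence $\Delta_n\le\Delta_n'\le2^n\Delta_n$.

By Cauchy's formula, $\Delta_n'=e^{O(n)}\max\prod_{j<k}\rho(s_j,s_k)$. The hyperbolic form of the Fekete–Szegő theorem [14] states that this maximum, raised to the power $2/(n(n-1))$, tends to $e^{-1/C}$.

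Next,

$$\beta_1\cdots\beta_n\le\Delta_n\le n^{n/2}\beta_1\cdots\beta_n.$$

The left side is the volume spanned by $q_1,\dots,q_n$. For the right side, consider the map that divides the $\psi_k$ component by $\beta_k$ for $k<n$, and the remainder by $\beta_n$. It sends every damped cosine to a vector of norm at most $\sqrt n$. Its inverse multiplies $n$-dimensional volumes by at most $\beta_1\cdots\beta_n$, so Hadamard's inequality gives the bound.

It follows that $\ln(\beta_1\cdots\beta_n)=-(1+o(1))\,n^2/(2C)$. The decay follows from $\beta_n^n\le\beta_1\cdots\beta_n$. Finally, $S(N)=\max_n[\,n\ell/2+\ln(\beta_1\cdots\beta_n)]$, and the maximum of $n\ell/2-n^2/(2C)$ over real $n$ is $C\ell^2/8$. ∎

From now on, fix $n=O(\ell)$ with $\beta_{n+1}\le N^{-2}$. Let $\psi(t)$ be the column vector $(\psi_1(t),\dots,\psi_n(t))$, and let $\Pi$ be the projection onto the span of these functions.

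For a damped cosine $q$, the function $q-\Pi q$ involves at most $2n+2$ exponentials and has norm at most $N^{-2}$. Each $f_d$ is a mixture of damped cosines of bounded total weight. Lemma 1(b) therefore gives

$$|\psi(t)|^2=O(\ell e^t),\qquad \|f-\Pi f\|=O(N^{-2}),\qquad |f_d(t)-\Pi f_d(t)|=O(\ell^{1/2}e^{t/2}N^{-2}). \tag{4}$$

**Lemma 3.** *There is an estimator $\hat f$ with $Q_f(\|\hat f-f\|>\ell/\sqrt N)=O(1/\ell)$.*

*Proof.* The estimator is of Nelson–Aalen type [9]. Put $\eta=e^{-f_+}/2$ and $Y_d^*=\max(Y_d,\eta N)$. Let $\hat f_d$ have the coefficient vector $\sum_{i:d_i=d}\psi(t_i)/Y_d^*(t_i)$. By (2), this differs from $\int\psi\,(Y_d/Y_d^*)f_d\,e^{-t}dt$ by a vector of mean square length at most $nf_+/(\eta N)$.

A frame has no arrival at detector $d$ with probability at least $2\eta$. Except with exponentially small probability, therefore, $Y_d^*=Y_d$ throughout $[0,t_{\max}]$. The integral is then the coefficient vector of $\Pi(f_d1_{[0,t_{\max}]})$, which is within $O(e^{-t_{\max}/2}+N^{-2})=O(N^{-1/2})$ of $f_d$. Markov's inequality completes the proof. ∎

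## 4. An additive summary for present run lengths

If every $\ln f_d$ is close to one fixed linear space, a few sums over events nearly determine the likelihood. This principle has been used with polynomials for regression models [15]. Here it is used with exponentials.

Choose distinct non-negative nodes $\sigma_1=0,\sigma_2,\dots,\sigma_p$. Orthonormalise the $e^{-\sigma_jt}$ to obtain $\varphi=(\varphi_1,\dots,\varphi_p)$, with $\varphi_1=1$ and projection $\Pi'$. For a compact set $E'\subset\{\operatorname{Re}s\ge0\}$, put

$$b=\max_{s\in E'}\prod_j\rho(s,\sigma_j),\qquad \kappa^2=\sum_j(1+2\sigma_j)+\max_{s\in E'}(1+2\operatorname{Re}s).$$

Apply Lemma 1 to $e^{-st}-\Pi'e^{-st}$ and integrate over $s$. For every signal $u$ over $E'$ of weight $M'$, this gives

$$|u(t)-\Pi'u(t)|\le M'\kappa b\,e^{t/2}. \tag{5}$$

Lemma 1(b) also gives $|\varphi(t)|\le\kappa e^{t/2}$.

Now let $\xi$ be a signal over $E$ of weight $M_0$ with $|\xi|\le a$. Then

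$$\Big|\ln(1+\xi)-\sum_{k=1}^K\frac{(-1)^{k+1}\xi^k}k\Big|\le\frac{a^{K+1}}{(K+1)(1-a)}. \tag{6}$$

Multiplying signals convolves their measures, and $0\in E$. The truncated series is therefore a signal of weight $\sum_{k\le K}M_0^k/k$ over the set of sums of $K$ elements of $E$.

The first application is to relaxation measurements with any distribution of rates up to 10 μs⁻¹.

**Theorem 2.** *Let $m=1$, $E=[0,22]$, $M=1$, $a=1/3$, $\alpha_+\theta_d\le1/2$, $D\le1000$ and $t_{\max}=\infty$. There are 64 fixed functions $\varphi_j$ with the following property. For every event list with $\sum_ie^{t_i/2}\le4\times10^9$, the sums $\sum_{i:d_i=d}\varphi_j(t_i)$, stored as 64-bit numbers, determine $L_x(f)$ to within $10^{-3}$ for all admissible $f$.*

*Proof.* Each event removes a live interval of length $\theta_d$, so (1) becomes

$$L_x(f)=\sum_iF_{d_i}(t_i)-N\sum_d\langle f_d,1\rangle,\qquad F_d(t)=\ln f_d(t)+\int_t^{t+\theta_d}f_d(t')e^{-t'}dt'.$$

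The last integral is a signal over $[1,23]$ of weight $\frac43\alpha_d\theta_d\le\frac23$. Take $K=25$ in (6). Then $F_d$ is within $2.3\times10^{-14}$ of $\ln\alpha_d+u_d$, where $u_d$ is a signal over $E'=[0,550]$ of weight $\ln\frac32+\frac23<1.08$.

Zolotarev's bound, in the form given in [16], provides $k$ distinct points $z_j$ inside any interval $[z_-,z_+]\subset(0,\infty)$ such that

$$\max_{z_-\le z\le z_+}\prod_{j=1}^k\frac{|z-z_j|}{z+z_j}\le2\exp\Big(-\frac{\pi^2k}{2\ln(4z_+/z_-)}\Big).$$

Take $k=63$ and $[z_-,z_+]=[0.5,\,550.5]$, and use the nodes $z_j-\frac12$ together with $0$. This gives $b<1.7\times10^{-16}$ and $\kappa\le\sqrt{65\times1101}<268$.

Replace $F_d$ by $\ln\alpha_d+\Pi'u_d$, whose sum over events is a linear combination of the stored numbers. Three errors arise:

- Truncating the logarithm costs less than $10^{-4}$, since there are at most $4\times10^9$ events.
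- By (5), projection costs at most $1.08\times268\times1.7\times10^{-16}\times4\times10^9<2\times10^{-4}$.
- Each stored sum has magnitude below $268\times4\times10^9<2^{40}$, so 64 bits hold it to within $2^{-24}$. The term $\ln\alpha_d$ multiplies the event count, which is exact. The coefficients of $\Pi'u_d$ have Euclidean norm at most $1.08$. Rounding thus costs at most $1000\times8\times1.08\times2^{-24}<5.2\times10^{-4}$.

The total is less than $10^{-3}$. ∎

The mean of $e^{t/2}$ over the muon decay law is 2, so the hypothesis accommodates runs of about $10^9$ events. The summary occupies 512 bytes per detector. A histogram of 2000 32-bit bins occupies 8000 bytes before compression, and does not retain exact times. The sums can be accumulated during acquisition and added between runs. A finite window adds a boundary error of at most $\frac23e^{-t_{\max}}$ for each event within one dead time of its end.

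The second application, for general $E$, is needed in the proof of Theorem 1.

**Lemma 4.** *There are $p=O((\ln\ell)^3)$ nodes in $[0,1]$ such that, for every admissible $f$, every $d$ and every $T\ge0$, some $w(f_d)\in\mathbb R^p$ of length $O(1)$ satisfies*

$$|\ln f_d(T+t)-w(f_d)\cdot\varphi(t)|\le\ell^{-12}e^{t/2}\qquad(t\ge0).$$

*Proof.* The function $\xi(t)=A_d\cdot P(T+t)$ is a signal over $E$ of weight $mM$. Choose $K=O(\ln\ell)$ so that (6) is at most $\ell^{-12}/2$. The truncated series $u$ is bounded by $-\ln(1-a)$, has weight $\ell^{O(1)}$, and has exponents with $|s|\le KR$. For these $s$ and any $\sigma\in[0,1]$,

$$1-\rho(s,\sigma)^2=\frac{(1+2\operatorname{Re}s)(1+2\sigma)}{|1+s+\sigma|^2}\ge(2+KR)^{-2}.$$

Any $p$ nodes in $[0,1]$ therefore give $b\le\exp(-p/(2(2+KR)^2))$ and $\kappa^2\le3p+1+2KR$. If $p$ is a large enough multiple of $(\ln\ell)^3$, then (5) is at most $\ell^{-12}e^{t/2}/2$. Take $w(f_d)$ to be the coefficient vector of $\ln\alpha_d+\Pi'u$. ∎

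## 5. Converting a run to a file of minimum size

The conversion follows Le Cam's principle of supplementing a preliminary estimate by the gradient of the log-likelihood [17]. Two difficulties are specific to the present problem. The dimension grows with $N$, and a quadratic expansion is not controlled at late times, where counts are scarce. Late events are therefore summarised separately.

Take $N$ large, and put

$$T=\ell-10\ln\ell,\qquad r=3\ell/\sqrt N.$$

An event is *early* if $t_i\le T$, and *late* otherwise.

First, a catalogue $\mathcal G$ of models is fixed. Divide the range of each $\alpha_d$, each component of $A_d$, and each coefficient $\langle P_c,\psi_k\rangle$ ($c\le m$, $k\le n$) into intervals of length $N^{-1/2}$. From every resulting box that contains an admissible model, select one. Since $|\langle P_c,\psi_k\rangle|\le M\beta_k$, that coefficient needs at most $2M\sqrt N\beta_k+2$ intervals. Hence

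$$\ln|\mathcal G|\le mS(N)+O(\ell). \tag{7}$$

Every admissible $f$ is within $O(\sqrt{\ell/N})$ of a member of $\mathcal G$.

For admissible $g$, with sums over the events in detector $d$ and with $\varphi$ as in Lemma 4, define

$$U_d(g)=\sum_{\rm early}\frac{\psi(t_i)}{g_d(t_i)}-\int_0^\infty Y_d\,\psi\,e^{-t}dt,\qquad X_d=\sum_{\rm late}\varphi(t_i-T),$$

$$J_d(g)=\frac1N\sum_{\rm early}\frac{\psi(t_i)\psi(t_i)^{\mathsf T}}{g_d(t_i)^2},\qquad I_d(g)=\mathbb E_gJ_d(g)=\int_0^T\psi\psi^{\mathsf T}\,\frac{y_{g,d}}{g_d}\,e^{-t}dt.$$

Here $y_{g,d}(t)$ is the probability, under $Q_g$, that the detector is live at time $t$ of a given frame. In the operator norm, $\|I_d(g)\|\le1/f_-$.

The writer proceeds as follows:

- It finds the member $g$ of $\mathcal G$ nearest to the estimator $\hat f$ of Lemma 3.
- It checks that, for every $d$,
$$\|J_d(g)-I_d(g)\|\le\ell^{-3},\qquad |U_d(g)|\le\sqrt N\ell^6,\qquad \sum_{\rm late}e^{(t_i-T)/2}\le\ell^{11}. \tag{8}$$
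- If a check fails, it writes one reserved file.
- Otherwise it stores the index of $g$, the vectors $\tilde U_d$ obtained by rounding $U_d(g)$ to multiples of $\sqrt N\ell^{-3}$, and the vectors $\tilde X_d$ obtained by rounding $X_d$ to multiples of $\ell^{-2}$.

By (8), each of the $D(n+p)=O(\ell)$ rounded numbers takes at most $\ell^{O(1)}$ values. Together with (7), this gives a size of $mS(N)/\ln2+O(\ell\ln\ell)$ bits. The matrices $J_d$ are checked but not stored, because their entries would spoil the leading term.

Suppose that $f$ and $g$ are admissible and $\|f-g\|\le r$. Write $v_d=\Pi(f_d-g_d)$, and $\mathbf v_d$ for its coefficient vector. Since $e^{T/2}=\sqrt N\ell^{-5}$, (4) gives

$$\sup_{t\le T}|v_d|=O(\ell^{-7/2}),\qquad \sup_{t\le T}|f_d-g_d-v_d|=O(N^{-3/2}). \tag{9}$$

Note also that, because $\psi_1=1$, a bound $\|J_d\|=O(1)$ implies that there are $O(N)$ early events.

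**Lemma 5.** *With $Q_f$-probability $1-O(1/\ell)$, the selected $g$ satisfies $\|f-g\|\le r$ and all the checks (8) pass.*

*Proof.* The choice of $g$ gives $\|f-g\|\le2\|\hat f-f\|+O(\sqrt{\ell/N})$. The first claim therefore follows from Lemma 3, and is assumed below. The sum in the third check has mean at most $2Nf_+e^{-T}=2f_+\ell^{10}$, so Markov's inequality applies to it.

For the first check, $J_d(f)$ is an average of $N$ independent matrices. Each has Frobenius norm at most $f_-^{-2}\sum|\psi|^2$, where the sum is over the early arrivals in one frame. By (4), the second moment of this Poisson sum is at most

$$f_+\int_0^T|\psi|^4e^{-t}dt+(f_+n)^2=O(\ell e^Tn+n^2)=O(N\ell^{-8}).$$

Chebyshev's inequality gives $\|J_d(f)-I_d(f)\|\le\ell^{-3}/2$, except with probability $O(\ell^{-2})$.

By (9), replacing $f$ by $g$ multiplies each positive semidefinite term of $J_d$ by $1+O(\ell^{-7/2})$. Coupling the two arrival processes gives $|y_{f,d}-y_{g,d}|\le\int|f_d-g_d|e^{-t}dt\le r$. Thus $J_d$ and $I_d$ each change by $O(\ell^{-7/2})$, and the first check passes. These comparisons hold for all $g$ within $r$ of $f$ at once, so it does not matter that $g$ depends on the data.

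For the second check, (2) shows that $U_d(f)+\int_T^\infty Y_d\psi\,e^{-t}dt$ has mean square length at most $nN/f_-$. Its length is therefore at most $\sqrt N\ell$, except with probability $O(1/\ell)$. By Bessel's inequality, the added integral has length at most $Ne^{-T/2}=\sqrt N\ell^5$. Finally, by (4) and (9),

$$U_d(g)-U_d(f)=\Big(\sum_{\rm early}\frac{\psi\psi^{\mathsf T}}{f_dg_d}\Big)\mathbf v_d+\sum_{\rm early}\frac{\psi\,(f_d-g_d-v_d)}{f_dg_d}=O(Nr)+O(1).$$

Hence $|U_d(g)|=O(\sqrt N\ell^5)$. ∎

**Lemma 6.** *For every event list that passes the checks with selected model $g$, and every admissible $f$ with $\|f-g\|\le r$,*

$$L_x(f)-L_x(g)=\sum_d\Big[\mathbf v_d\cdot\tilde U_d-\frac N2\,\mathbf v_d^{\mathsf T}I_d(g)\,\mathbf v_d+\big(w(f_d)-w(g_d)\big)\cdot\tilde X_d\Big]+O(1/\ell). \tag{10}$$

*Proof.* By (1), the contribution of detector $d$ is

$$\sum_{\rm early}\ln\Big(1+\frac{f_d-g_d}{g_d}\Big)-\int Y_d(f_d-g_d)e^{-t}dt+\sum_{\rm late}(\ln f_d-\ln g_d).$$

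Replacing $f_d-g_d$ by $v_d$ in the first two terms costs $O(N^{-1/2})$, by (4) and (9). Put $h=v_d/g_d$. Then

$$\sum_{\rm early}h^2=N\mathbf v_d^{\mathsf T}J_d(g)\mathbf v_d=O(\ell^2),\qquad \sum_{\rm early}|h|^3=O(\ell^{-3/2}).$$

The first two terms therefore equal $\mathbf v_d\cdot U_d(g)-\frac N2\mathbf v_d^{\mathsf T}J_d(g)\mathbf v_d+O(\ell^{-3/2})$. Replacing $J_d$ by $I_d$ costs at most $Nr^2\ell^{-3}=O(1/\ell)$. Rounding $U_d$ costs at most $r\sqrt{nN}\,\ell^{-3}=O(\ell^{-3/2})$.

By Lemma 4 and the third check, the late sum is within $2/\ell$ of $(w(f_d)-w(g_d))\cdot X_d$. Rounding $X_d$ costs $O(\sqrt p\,\ell^{-2})$. ∎

The reader draws an event list from $Q_g$, conditioned on the writer producing the given file. For the reserved file it returns an arbitrary list.

Suppose that the true $f$ is within $r$ of the stored $g$. The bracket in (10) depends on $x$ only through the file. On the set of lists that produce this file, $\ln(dQ_f/dQ_g)$ therefore varies by at most some $\gamma=O(1/\ell)$. The ratio of the two conditional densities has mean 1, so it is at least $e^{-\gamma}$. The conditional laws thus differ by at most $\gamma$ in total variation.

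By Lemma 5, all other files have total $Q_f$-probability $O(1/\ell)$. Averaging over files shows that the format has error $O(1/\ell)$, which proves the upper bound in Theorem 1.

A fitting program need not regenerate any events. Equation (10) supplies the likelihood directly, on a neighbourhood that contains the true model with high probability.

## 6. Limits on the storage and transfer of muon data

For the lower bound, fix any calibration in which the $A_d$ span $\mathbb R^m$. Let $n_0\le n$ be the number of indices with $\sqrt N\beta_k>1$. Consider the polarisations

$$P_c=\sum_{k\le n_0}\gamma_{ck}\,q_k,\qquad 0\le\gamma_{ck}\le\frac1{mn_0},$$

where each $\gamma_{ck}$ is an integer multiple of $c_0\ell/(\sqrt N\beta_k)$ and $c_0$ is a constant. The coefficients sum to at most 1, so these models are admissible. Their number $\mathcal N$ satisfies

$$\ln\mathcal N\ge m\sum_{k\le n_0}\ln\frac{\sqrt N\beta_k}{c_0mn_0\ell}=mS(N)-O(\ell\ln\ell).$$

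Take two of them, a component $c$ in which they differ, and the largest $k$ with $\gamma_{ck}\ne\gamma'_{ck}$. Then

$$\|P_c-P_c'\|\ge|\langle P_c-P_c',\psi_k\rangle|=|\gamma_{ck}-\gamma'_{ck}|\,\beta_k\ge c_0\ell/\sqrt N.$$

The matrix $\sum_d\alpha_d^2A_dA_d^{\mathsf T}$ is positive definite. A large enough $c_0$ therefore ensures that $\|f-f'\|>2\ell/\sqrt N$ for every pair.

Now take any format with $B$ bits and error $\varepsilon$. Apply the estimator of Lemma 3 to the regenerated list, and select the nearest of the $\mathcal N$ models. Whichever model is true, this identifies it with probability at least $1-\varepsilon-O(1/\ell)$. On the other hand, the success probabilities add up to

$$\sum_f\sum_{\rm files}\Pr(\text{file}\mid f)\Pr(\text{select }f\mid\text{file})\le\sum_{\rm files}1=2^B.$$

Thus $2^B\ge(1-\varepsilon-o(1))\,\mathcal N$. With Lemma 2, this completes the proof of Theorem 1. ∎

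The result can now be compared with exact storage, as used in [1–3].

- **Event lists.** The pattern of empty frames is a sequence of $N$ independent, non-degenerate trials. Exact storage therefore needs at least a constant multiple of $N$ bits, against order $\ln^2N$ in Theorem 1.
- **Histograms.** Take zero dead time and a fixed bin width $\delta$. The counts are independent Poisson variables, and up to time $\ell$ the mean in bin $j$ is at least a constant times $Ne^{-j\delta}$. A Poisson variable of mean $\mu$ takes no value with probability above $\mu^{-1/2}$. No set of histograms therefore has probability above $\exp(-D\ell^2/(4\delta)+O(\ell))$. Under *any* lossless compression, the median file size is at least $D\ell^2/(4\delta\ln2)-O(\ell)$ bits. The ratio of this leading term to that of Theorem 1 is $2D/(mC\delta)$.
- **Relaxing signals.** For $E=[0,\Lambda]$, the classical modulus of the Grötzsch ring gives
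$$C=\frac{\mathbf K(\sqrt{1-k^2})}{\pi\,\mathbf K(k)},\qquad k=\frac1{1+2\Lambda},$$
where $\mathbf K$ is the complete elliptic integral of the first kind. Rates up to 10 μs⁻¹ give $C\approx1.05$. With $m=1$, 64 detectors and 16 ns bins, the limiting ratio is about $1.7\times10^4$.
- **Precessing signals.** Every $s\in E$ satisfies $1-\rho(s,R)^2\ge1/(R+1)$, and a disc of $\rho$-radius $\rho_0$ has capacity $1/\ln(1/\rho_0)$. Hence $C\le2(R+1)$ for every $E$.

The guarantee is stable under small departures from the class. If the true rates $f^*$ satisfy $\|f^*-f\|\le\zeta\sqrt{f_-/N}$ for some admissible $f$, the Hellinger bound for Poisson processes shows that $Q_{f^*}$ is within $\zeta$ of $Q_f$. The error of the format then increases by at most $2\zeta$.

## 7. Conclusion

Within the model of Section 2, a muon file can support every analysis, including free regrouping of detectors, without retaining the counts. Its minimum size is asymptotic to $mC\ln^2N/(8\ln2)$ bits. To leading order, this is set only by the run length, the number of polarisation components and the range of rates and frequencies admitted. Accepting any fixed error below 1 does not reduce it.

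Theorem 1 is a limit law. Its remainder depends on $D$ and has not been optimised, so the limiting ratios above are not predictions for present runs. Nor is it claimed that the catalogue search and the conditional sampling are fast. Theorem 2 is the result that applies at present run lengths, and its sums could be added to an existing NeXus file as one further array. Neither scheme has been implemented here.

The model assumes an instantaneous pulse, and omits flat backgrounds, double counting and paralysable dead time. Gaussian and stretched-exponential relaxation are covered only to the extent of the stability bound in Section 6. Raw data would still be needed to diagnose such effects, so the natural first use of these summaries is the remote access envisaged in [1]. Extending the size law to continuous sources, where the background cannot be neglected, is a natural next step.
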